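\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[top=3.5cm, bottom=3cm, left=2.6cm, right=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\renewcommand{\H}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cc}{\Subset}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\,\mathrm d}

\begin{document}

\title[A Sharp Willmore Inequality for Phase-Fields]{A Sharp Willmore Inequality for Phase-Fields\\ and the Cost of Non-Uniform Convergence}
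\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much diffuse Willmore energy a sequence of phase fields must spend in order not to converge uniformly. In three dimensions, an excursion from a pure phase near a point creates an atom of the limiting Willmore measure whose mass is at least $16\pi$ times the normalised Modica--Mortola length of the excursion. Every summable family of excursions can be realised at exactly this price. In dimension $n\geq4$, points are replaced by sets of dimension $n-3$, and the optimal constant is again $16\pi$.

These results follow from a sharp Willmore inequality for phase fields which holds for each fixed interface width. As an application, we find the exact energy threshold $24\pi$ for the Hausdorff convergence of the zero level sets of confined phase fields in three dimensions.
\end{abstract}

\maketitle
\tableofcontents

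\section{Introduction and Main Results}

Willmore's energy of a hypersurface is the integral of $H^2$, where $H$ is the sum of the principal curvatures. A round sphere in $\R^3$ has energy $16\pi$ whatever its radius, and no closed surface has less. A component of a surface can therefore shrink to a point, but only at a definite price. In this article we compute the corresponding price for phase fields.

Let $n\geq3$, let $\Omega\cc\R^n$ be open, and put $W(s)=\frac14(s^2-1)^2$ and $c_0=\int_{-1}^1\sqrt{2W}=2\sqrt2/3$. To a function $u_\eps$ we associate $v_\eps=-\eps\Delta u_\eps+\eps^{-1}W'(u_\eps)$ and the measures
\[
\mu_\eps(A)=\frac1{c_0}\int_A\frac\eps2|\nabla u_\eps|^2+\frac1\eps W(u_\eps)\d z,\qquad
\alpha_\eps(A)=\frac1{c_0\eps}\int_Av_\eps^2\d z.
\]
Their total masses are the diffuse area $S_\eps(u_\eps)$ and the diffuse Willmore energy $\W_\eps(u_\eps)$. We let $\eps\to0$ along a sequence and assume that
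\begin{enumerate}
\item[(A1)] $u_\eps\in W^{2,2}_{loc}(\Omega)$ and $\sup_\eps(S_\eps+\W_\eps)(u_\eps)<\infty$;
\item[(A2)] $u_\eps\to u$ in $L^2(\Omega)$, and $\mu_\eps\to\mu$, $\alpha_\eps\to\alpha$ as Radon measures on $\Omega$.
\end{enumerate}
Given (A1), the second condition holds for a subsequence. No boundary values are prescribed. We write $\Sigma=\spt(\mu)\subset\Omega$. Since $|Du|\leq2\mu$, the limit $u$ is locally constant on $\Omega\setminus\Sigma$, with values $\pm1$. The following is known about such sequences.
\begin{enumerate}
\item The measure $\mu$ is the mass measure of an integral varifold, and $|H_\mu|^2\mu\leq\alpha$. This is due to R\"oger and Sch\"atzle \cite{RS} for $n\leq3$ and to Freguglia and Inversi \cite{FI} in general.
\item In the plane, $u_\eps\to u$ locally uniformly away from $\Sigma$; see \cite{NT,DLW}.
\item For $n=3$, Dondl and Wojtowytsch \cite[Main Theorem]{DW} proved that the convergence is \emph{essentially uniform}. For each $\tau>0$ there are only finitely many points outside $\Sigma$ near which $|u_\eps-u|$ reaches $\tau$, and only finitely many points of $\Omega$ near which $|u_\eps|$ reaches $1+\tau$. Consequently, level sets converge to $\Sigma$ up to finitely many points, and $u_\eps\to u$ on $\Omega\setminus\Sigma$ outside a countable set. The reason is that each exceptional point is an atom of $\alpha$ of some minimal, non-explicit size. An earlier statement of this kind is \cite[Lemma 9]{DMR}, and the role of boundary conditions is examined in \cite{DWb}.
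\end{enumerate}

We find the exact size of these atoms and extend the result, with the optimal constant, to all dimensions $n\geq3$. Intervals of values will be measured by
\[
\sigma(I)=\frac1{c_0}\int_I\sqrt{2W(s)}\d s,\qquad\text{so that }\sigma([-1,1])=1.
\]
For a compact set $K\subset\Omega$, let $I_0(K)$ be the range of values that one expects near $K$:
\[
I_0(K)=\{\pm1\}\ \text{ if $K\cap\Sigma=\emptyset$ and $u\equiv\pm1$ on $K$ (with one fixed sign)},\qquad I_0(K)=[-1,1]\ \text{ otherwise.}
\]
We abbreviate $I_0(z)=I_0(\{z\})$. Point values are defined by $u_\eps(z)=\limsup_{r\to0}|B_r|^{-1}\int_{B_r(z)}u_\eps$, and $d_\eps(z)$ denotes the $\sigma$-measure of the interval between $u_\eps(z)$ and $I_0(z)$. If $P$ is the orthogonal projection onto a subspace of dimension $n-3$, then $I_\eps(K,y)$ is the smallest interval containing $I_0(K)$ and $u_\eps(K\cap P^{-1}(y))$. For $n=3$ the subspace is a single point of measure one.

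\begin{maintheorem}
Let $n\geq3$ and assume (A1) and (A2).
\begin{enumerate}
\item For every compact $K\subset\Omega$ and every $P$ as above,
\[
\limsup_{\eps\to0}\;16\pi\int_{P(K)}\sigma\big(I_\eps(K,y)\setminus I_0(K)\big)\d y\leq\alpha(K).
\]
\item For every countably $(n-3)$-rectifiable Borel set $\Gamma\subset\Omega$ with $\H^{n-3}(\Gamma)<\infty$ and every $N>0$,
\[
\limsup_{\eps\to0}\;16\pi\int_\Gamma\min\{d_\eps,N\}\d\H^{n-3}\leq\alpha(\Gamma).
\]
\item A subsequence of $u_\eps$ converges to $u$ at all points of $\Omega\setminus\Sigma$ outside a set of Hausdorff dimension at most $n-3$.
\item Let $n=3$. Then $u_\eps$ is locally uniformly bounded. Every Kuratowski limit in $\Omega\times\R$ of a subsequence of the graphs of $u_\eps$ has the form $\bigcup_z\{z\}\times I(z)$, where $I(z)\supset I_0(z)$ is a compact interval, and
\begin{equation}\label{eq atoms}
\alpha\geq|H_\mu|^2\mu+16\pi\sum_{z\in\Omega}\sigma\big(I(z)\setminus I_0(z)\big)\,\delta_z.
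\end{equation}
\item Conversely, let $n=3$ and let $E\cc\Omega$ be smooth and open. Define $I_0$ using $\Sigma=\partial E$ and $u=2\one_E-1$. Then every family of compact intervals $I(z)\supset I_0(z)$ with $\sum_z\sigma(I(z)\setminus I_0(z))<\infty$ arises from a sequence with this limit $u$, with $\mu=\H^2|_{\partial E}$ and with equality in \eqref{eq atoms}.
\item The constant $16\pi$ in (1) and (2) and the dimension $n-3$ in (3) are optimal for every $n\geq3$.
\end{enumerate}
\end{maintheorem}

Parts (1)--(4) are proved in Theorem \ref{thm local}, Corollary \ref{cor sets} and Theorem \ref{thm graphs}, and parts (5) and (6) in Section \ref{sec examples}. In particular, for $n=3$ a deviation of size $\tau\leq2$ from a pure phase towards the other one costs exactly $4\pi\tau^2(3-\tau)$, and an overshoot of size $\tau$ costs exactly $4\pi\tau^2(3+\tau)$. For $n\geq4$, essentially uniform convergence is false (Example \ref{ex dust}), and (1)--(3) take its place. We do not claim a full description like (4) and (5) in those dimensions.

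The heart of the matter is an inequality which involves neither a limit nor a bound on the diffuse area.

\begin{theorem}\label{thm willmore}
Let $n\geq3$, $\eps>0$ and $u\in1+W^{2,2}(\R^n)$. Then, with coordinates $(x,y)\in\R^3\times\R^{n-3}$,
\[
\W_\eps(u)\geq16\pi\int_{\R^{n-3}}\sigma\big(u(\R^3\times\{y\})\big)\d y.
\]
The constant is optimal. For $n=3$ the inequality reads $\W_\eps(u)\geq16\pi\,\sigma([\inf u,\sup u])$, and equality holds for $u(x)=\tanh\big((|x|/\eps+a)/\sqrt2\big)$ and every $a\in\R$.
\end{theorem}

As $a\to-\infty$, these extremals turn into large spheres and their energy tends to $16\pi$. For a quadratic potential the inequality is linear, and sharp inequalities of that kind are obtained from Green's functions \cite{IZ}. For the double well we argue by contradiction. A counterexample would produce a constrained minimiser for which $-\Delta u+W'(u)$ has a sign. Comparing with one-sided perturbations and with dilations, we show that this minimiser is radial in $x$, and then compute its energy.

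The symmetry argument is a diffuse counterpart of the fact that Willmore surfaces with $H>0$ are round \cite[Theorem A.4]{LM}, and of the monotonicity of Willmore's energy under inverse mean curvature flow \cite{HI}. Dividing derivatives of a solution by a positive supersolution of the linearised equation is familiar from De Giorgi's conjecture \cite{AC}. The minimiser is found using the sliding method \cite{BN} and concentration-compactness \cite{Li,BL}. The preprint \cite{FI} is needed only for $n\geq4$, and only through Lemma \ref{lem clearing}. Theorem \ref{thm willmore} and all three-dimensional results are independent of it.

Section \ref{sec aux} contains preliminaries, and Theorem \ref{thm willmore} is proved in Section \ref{sec sharp}. We localise it in Section \ref{sec local} and specialise to three dimensions in Section \ref{sec graphs}. Explicit thresholds are derived in Section \ref{sec appl}, and Section \ref{sec examples} shows that they are attained.

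\section{Proofs}

\subsection{Auxiliary Estimates}\label{sec aux}

We set $k=n-3$ and use coordinates $z=(x,y)\in\R^3\times\R^k$ in which $P(z)=y$. A function in $W^{2,2}_{loc}$ is continuous on almost every fibre $P^{-1}(y)$. This continuous function agrees on almost every fibre with the point values defined above, by Lebesgue's differentiation theorem for the locally $C^0$-valued map $y\mapsto w(\cdot,y)$. We write
\[
Mw(y)=\operatorname*{ess\,sup}_{x\in\R^3}w(x,y).
\]
If $w\in W^{2,2}(\R^n)$, almost every slice vanishes at infinity, so $Mw\geq0$.

\begin{lemma}\label{lem fibres}
Let $Q\subset\R^k$ be a cube, let $w\in W^{2,2}(\R^n)$, and let $w_j$ be bounded in $W^{2,2}(\R^n)$.
\begin{enumerate}
\item If $w_j\rightharpoonup0$, then $M(w+w_j)-\max\{Mw,Mw_j\}\to0$ in $L^2(Q)$.
\item If $w_j(\cdot+x_j,\cdot)\rightharpoonup0$ for every sequence $x_j\in\R^3$, then $Mw_j\to0$ in $L^2(Q)$.
\end{enumerate}
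\end{lemma}

\begin{proof}
Tile $\R^3$ by unit cubes $Z$ and put $b_Z(y)=\|w(\cdot,y)\|_{L^2(Z)}$. The Gagliardo--Nirenberg inequality on $Z$ and H\"older's inequality give, for any family of tiles with union $Y$,
\begin{equation}\label{eq agmon}
\int_Q\sup_{x\in Y}|w|^2\d y\leq C\,\|w\|_{W^{2,2}(Y\times Q)}^{3/2}\Big(\int_Q\sup_{Z\subset Y}b_Z^2\d y\Big)^{1/4}.
\end{equation}
Hence $\sup_{|x|>R}|w|\to0$ in $L^2(Q)$ as $R\to\infty$. In the situation of (1), Rellich's theorem also gives $\sup_{|x|\leq R}|w_j|\to0$ in $L^2(Q)$ for fixed $R$. The difference in (1) is bounded in modulus by the sum of these two suprema.

In (2), Rellich's theorem shows that $\sup_Z\|w_j\|_{L^2(Z\times Q)}\to0$. If $k=0$, we conclude by \eqref{eq agmon}. Otherwise let $p=2+4/k$. Since $\|b_Z\|_{W^{1,2}(Q)}\leq\|w\|_{W^{1,2}(Z\times Q)}$, the Gagliardo--Nirenberg inequality on $Q$ yields
\[
\int_Q\sup_Zb_Z^p\leq C\sum_Z\|b_Z\|_{W^{1,2}(Q)}^2\|b_Z\|_{L^2(Q)}^{4/k}\leq C\,\|w\|_{W^{1,2}}^2\sup_Z\|w\|_{L^2(Z\times Q)}^{4/k}.
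\]
Apply this and \eqref{eq agmon} to $w_j$.
\end{proof}

Let $f$ be smooth with $f(0)=0$. We call a pair of non-negative functions $w\in W^{1,2}_{loc}$, $g\in L^2_{loc}$ a \emph{subsolution} for $f$ if $f(w)\in L^1_{loc}$ and
\[
-\eps^2\Delta w+f(w)\leq g
\]
in the sense of distributions. By Kato's inequality, the componentwise maximum of finitely many subsolutions is a subsolution. Likewise, if $w\in W^{2,2}_{loc}$ solves $-\eps^2\Delta w+f(w)=g$, with no sign conditions, then $(w_+,g_+\one_{\{w>0\}})$ is a subsolution. In particular,
\begin{equation}\label{eq pairs}
\big((u_\eps-1)_+,\ \eps|v_\eps|\one_{\{u_\eps>1\}}\big)\qquad\text{and}\qquad\big((1-u_\eps)_+,\ \eps|v_\eps|\one_{\{u_\eps<1\}}\big)
\end{equation}
are subsolutions for $f_+$ and $f_-$ respectively, where $f_\pm(s)=\frac{\mathrm d}{\mathrm ds}W(1\pm s)=s(1\pm s)(2\pm s)$.

Since $f_+(s)\geq2s$ for $s\geq0$, testing with $\chi^2w$ for a cut-off function $\chi$ shows that subsolutions for $f_+$ satisfy
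\begin{equation}\label{eq cacc}
\int\chi^2\big(\eps^2|\nabla w|^2+w^2\big)\leq C\int\chi^2g^2+C\eps^2\int|\nabla\chi|^2w^2.
\end{equation}
The following consequence is a version of \cite[Proposition 3.5]{RS}.

\begin{lemma}\label{lem overshoot}
Let $A\subset U\subset\Omega$ with $A$ compact and $U$ open, and let $w=(|u_\eps|-1)_+$. Then
\[
\eps^{-3}\int_A\eps^2|\nabla w|^2+w^2\leq C\,\alpha_\eps(U)+o(1)
\]
with a universal constant $C$.
\end{lemma}

\begin{proof}
We apply \eqref{eq cacc} to $(\pm u_\eps-1)_+$. As $w^2\leq W(u_\eps)$, we have $\int_\Omega w^2=O(\eps)$. A first application shows that $\int w^2=O(\eps^3)$ on compact subsets of $\Omega$. In a second application, the last term of \eqref{eq cacc} is therefore $O(\eps^5)$.
\end{proof}

We need a truncation of the profile $q(t)=\tanh(t/\sqrt2)$. Fix a smooth even function $\vartheta$, non-increasing on $[0,\infty)$, with $\vartheta=1$ on $[0,\frac12]$ and $\vartheta=0$ on $[1,\infty)$. For $L\geq1$ put $q_L(t)=\vartheta(t/L)q(t)+(1-\vartheta(t/L))\operatorname{sign}t$. Then $q_L$ is monotone, $q_L(t)=\pm1$ for $\pm t\geq L$, and
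\begin{equation}\label{eq profile}
|q_L''-W'(q_L)|\leq Ce^{-cL},\qquad\int_\R(q_L')^2\leq C.
\end{equation}

Finally, we record the compactness theorem quoted in the introduction. See \cite[Theorems 4.1 and 5.1, Proposition 4.9]{RS} for $n=3$, and \cite[Theorems 1.2 and 1.3]{FI} for general $n$.

\begin{theorem}\label{thm RS}
Let $\eps\to0$ and let $u_\eps$ be $W^{2,2}_{loc}$-functions on an open subset of $\R^n$ with $\mu_\eps\to\mu$ and $\alpha_\eps\to\alpha$ as Radon measures. Then $\frac\eps2|\nabla u_\eps|^2-\frac1\eps W(u_\eps)\to0$ in $L^1_{loc}$, and $\mu$ is the mass measure of an integral $(n-1)$-varifold whose generalised mean curvature satisfies $|H_\mu|^2\mu\leq\alpha$.
\end{theorem}

\subsection{The Sharp Inequality}\label{sec sharp}

In this section $\eps=1$, and $\|\cdot\|$ is the norm of $L^2(\R^n)$. We prove a one-sided inequality for general potentials.

\begin{theorem}\label{thm sub}
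Let $F\in C^\infty(\R)$ satisfy $F\geq0=F(0)$, put $f=F'$, and assume that $\liminf_{s\to\infty}f(s)/s>0$. Let $D(s)=\int_0^s\sqrt{2F}$. Then every subsolution $(w,g)\in W^{1,2}(\R^n)\times L^2(\R^n)$ for $f$ satisfies
\[
\|g\|^2\geq16\pi\int_{\R^k}D(Mw(y))\d y.
\]
\end{theorem}

We first remove all wells but one. We may assume that there are positive constants $\Lambda,c,s_0,s_1$ with
\begin{equation}\label{eq H}
|f'|\leq\Lambda\ \text{ on }\R,\qquad F(s)\geq cs^2\ \text{ for }s\geq0,\qquad f(s)\geq cs\ \text{ for }s\in[0,s_0]\cup[s_1,\infty).
\end{equation}
Indeed, choose $c'>0$ and a large $N$ with $f(s)\geq c's$ for $s\geq N$. Let $\zeta\in C_c^\infty(\R;[0,1])$ equal $1$ on $[-N,N]$, and for $\delta>0$ put
\[
\tilde f(s)=\zeta(s)f(s)+(1-\zeta(s))c's+\delta s.
\]
As $f'(0)\geq0$, this function and its primitive $\tilde F$ satisfy \eqref{eq H}. Moreover $\tilde F\geq F$ on $[0,N]$, and $(w,g+\delta w)$ is a subsolution for $\tilde f$. The theorem for $\tilde f$ thus gives $\|g+\delta w\|^2\geq16\pi\int D(\min\{Mw,N\})$, and we let $\delta\to0$ and then $N\to\infty$.

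From now on we assume \eqref{eq H} and write $G(w)=-\Delta w+f(w)$. This operator maps $W^{2,2}(\R^n)$ to $L^2(\R^n)$. The first lemma shows that it is coercive, although $f$ need not be monotone.

\begin{lemma}\label{lem coercive}
Let $(w,g)\in W^{1,2}(\R^n)\times L^2(\R^n)$ be a subsolution with $\|g\|\leq A$. Then there is $\bar w\geq w$ with $G(\bar w)=g$ and $\|\bar w\|_{W^{2,2}}\leq C(A)$. If $g=0$, then $w=0$.
\end{lemma}

\begin{proof}
Let $T=(-\Delta+\Lambda)^{-1}$ and $h(s)=\Lambda s-f(s)$. The operator $T$ preserves positivity, and $h$ is non-decreasing and $2\Lambda$-Lipschitz. Every subsolution in $W^{1,2}\times L^2$ satisfies $w\leq T(h(w)+g)$. In Steps 1--3 we show that $\|w\|\leq C(A)$.

\emph{Step 1: Smoothing.} Put $w_1=Th(w)$ and $g_1=2\Lambda Tg$. Then $w\leq w_1+Tg$, and hence
\[
(-\Delta+\Lambda)w_1=h(w)\leq h(w_1)+g_1.
\]
So $(w_1,g_1)$ is a subsolution and $\|w\|\leq\|w_1\|+CA$. We repeat this a number of times depending only on $n$. By elliptic regularity, we may then assume that $w$ is $C^2$ and vanishes at infinity, and that $\|g\|+\|g\|_{C^1}\leq C(A)$. At a maximum point of $w$ we have $f(w)\leq g$, so $w\leq N$ for some $N=N(A)\geq s_0$.

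\emph{Step 2: A barrier.} Choose $\beta_0\in(0,s_0)$ with $F(\beta_0)<cs_0^2$. By \eqref{eq H}, $f(\beta_0)>0$ and $F(s)>F(\beta_0)$ for all $s>\beta_0$. Hence there is $\eta=\eta(A)>0$ with
\[
F(s)-F(\beta_0)\geq3\eta(s-\beta_0)\qquad\text{for }s\in[\beta_0,N+1].
\]
The solution of $\beta''=f(\beta)-2\eta$ with $\beta(0)=\beta_0$ and $\beta'(0)=0$ satisfies $\frac12(\beta')^2\geq\eta(\beta-\beta_0)$. It therefore increases to $N+1$ in a finite time $t_1$. Choose $\rho_0>(n-1)\max_{[0,t_1]}\beta'/\eta$, put $\rho=\rho_0+t_1$, and define $b(z)=\beta((|z|-\rho_0)_+)$ on $\overline B_\rho$. Then $b$ is $C^1$, $b>N$ on $\partial B_\rho$, and $G(b)>\eta$ for $|z|\neq\rho_0$.

Suppose that $w\leq b(\cdot-a)$ on $\overline B_\rho(a)$, with equality at some $z$. Then $z$ is an interior point, and we claim that $g(z)>\eta$. This is clear if $|z-a|\neq\rho_0$. Otherwise $\nabla w(z)=0$ and $w\leq w(z)=\beta_0$ on $B_{\rho_0}(a)$. Thus $D^2w(z)\leq0$ and $g(z)\geq f(\beta_0)>\eta$.

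\emph{Step 3: Sliding.} By the bounds on $g$, the set $\{g\geq\eta\}$ is covered by at most $C(A)$ unit balls. Enlarge their radii by $\rho$, and repeatedly replace two intersecting balls by one which contains both and has the sum of their radii. This gives disjoint closed balls of total volume at most $C(A)$. Their complement $O$ is connected, and $g<\eta$ on $\overline B_\rho(a)$ for all $a\in O$.

The set of $a\in O$ such that $w<b(\cdot-a)$ on $\overline B_\rho(a)$ is open and contains all points far from the origin. By Step 2 it is closed in $O$. Hence $w<\beta_0<s_0$ on $O$. Testing with $w$ and using \eqref{eq H}, we obtain
\[
\int|\nabla w|^2+cw^2\leq\int gw+C\,|\{w>s_0\}|\leq C(A)(\|w\|+1).
\]
This bounds $\|w\|$. If $g=0$, then $O=\R^n$ and the same inequality gives $w=0$.

\emph{Step 4: Monotone iteration.} Starting from the original pair, put $w^0=w$ and $w^{j+1}=T(h(w^j)+g)$. By induction, $w^{j+1}\geq w^j$ and $(w^{j+1},g)$ is a subsolution. By Steps 1--3 the sequence is bounded in $L^2$, so it converges in $L^2$. Its limit satisfies $\bar w=T(h(\bar w)+g)$ and has the required properties.
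\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem rigidity}
Let $0\leq w\in W^{2,2}(\R^n)$, and suppose that $g=G(w)$ is non-negative and not identically zero. Assume that $\|G(\tilde w)\|\geq\|g\|$ for all $\tilde w\in W^{2,2}(\R^n)$ with $M\tilde w\geq Mw$. Then, after a translation in $x$,
\[
\nabla_xw=-\tfrac12\,x\,g\qquad\text{and}\qquad\|g\|^2\geq16\pi\int_{\R^k}D(Mw)\d y.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Variations.} The functions $w_t(x,y)=w(x/t,y)$ are admissible, and
\[
\|G(w_t)\|^2=t^3\,\|g+(1-t^{-2})\Delta_xw\|^2.
\]
Differentiating at $t=1$ gives
\begin{equation}\label{eq pohozaev}
B:=\int g\,\Delta_xw=-\tfrac34\|g\|^2.
\end{equation}
The functions $w+t\phi$ with $t>0$ and $\phi\geq0$ are admissible as well. With $V=f'(w)$, it follows that
\begin{equation}\label{eq super}
\int g\,(-\Delta\phi+V\phi)\geq0\qquad\text{for all }0\leq\phi\in W^{2,2}(\R^n).
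\end{equation}
Taking $\phi=(-\Delta+\Lambda+1)^{-1}\psi$ for arbitrary $0\leq\psi\in L^2$, we find $g\geq(-\Delta+\Lambda+1)^{-1}g$. Hence $g$ has a positive lower bound on every compact set.

\emph{Step 2: Symmetry.} Denote mollification by a subscript $\delta$, and put $V^\delta=(Vg)_\delta/g_\delta$. Then $|V^\delta|\leq\Lambda$ and $V^\delta\to V$ almost everywhere. By \eqref{eq super}, $-\Delta g_\delta+V^\delta g_\delta\geq0$. Multiplying by $\phi^2/g_\delta$ and integrating by parts gives
\[
\int\Big|\nabla\phi-\phi\,\frac{\nabla g_\delta}{g_\delta}\Big|^2\leq\int|\nabla\phi|^2+V^\delta\phi^2
\]
for $\phi\in C_c^\infty$. By Fatou's lemma this extends to all $\phi\in W^{1,2}(\R^n)$. We choose $\phi=\partial_iw$ for the three $x$-directions $i=1,2,3$ and set
\[
X_i=\nabla\partial_iw-\partial_iw\,\frac{\nabla g_\delta}{g_\delta}.
\]
As $\delta\to0$, integration by parts yields
\begin{align*}
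\sum_i\int|X_i|^2&\leq\sum_i\int|\nabla\partial_iw|^2+f'(w)(\partial_iw)^2+o(1)=\int(\Delta w-f(w))\,\Delta_xw+o(1)=-B+o(1),\\
\sum_i\int g_\delta\,X_i\cdot e_i&=\int g_\delta\,\Delta_xw-\nabla_xw\cdot\nabla_xg_\delta=2\int g_\delta\,\Delta_xw=2B+o(1).
\end{align*}
Together with \eqref{eq pohozaev}, this shows that
\[
\sum_i\int g_\delta^2\,\Big|\nabla\Big(\frac{\partial_iw}{g_\delta}+\frac{x_i}2\Big)\Big|^2=\sum_i\int\big|X_i+\tfrac12g_\delta e_i\big|^2\leq-B+2B+\tfrac34\|g\|^2+o(1)=o(1).
\]
The functions $g_\delta$ are locally bounded below, uniformly in $\delta$, so $\partial_iw/g_\delta\to\partial_iw/g$ in $L^2_{loc}$. Thus each $\partial_iw/g+x_i/2$ is constant on $\R^n$. After a translation, $\nabla_xw=-\frac12xg$.

\emph{Step 3: The energy.} It follows that $w=w(r,y)$ with $r=|x|$, and that $g=-2w_r/r$. Comparing with $g=-w_{rr}-2w_r/r-\Delta_yw+f(w)$, we obtain
\[
w_{rr}+\Delta_yw=f(w)\qquad\text{for }r>0.
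\]
The function
\[
r\mapsto\int_{\R^k}\tfrac12w_r^2-\tfrac12|\nabla_yw|^2-F(w)\d y
\]
is locally absolutely continuous on $(0,\infty)$, and its derivative vanishes by this equation. It is integrable against $r^2\d r$, so it is zero. Therefore
\[
\|g\|^2=16\pi\iint w_r^2\d r\d y\geq16\pi\iint\tfrac12w_r^2+F(w)\d r\d y\geq16\pi\iint\sqrt{2F(w)}\,|w_r|\d r\d y.
\]
Since $w(r,y)\to0$ as $r\to\infty$ for almost every $y$, the last integral over $r$ is at least $D(Mw(y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sub}]
Fix a cube $Q\subset\R^k$, a number $N>0$ and $\kappa\in(0,16\pi)$. On $W^{2,2}(\R^n)$ consider
\[
\Phi(w)=\int_QD(\min\{Mw,N\})\d y,\qquad\J(w)=\|G(w)\|^2-\kappa\,\Phi(w).
\]
It suffices to show that $\J\geq0$. The theorem then follows by applying this to the function $\bar w$ of Lemma \ref{lem coercive} and letting $Q\uparrow\R^k$, $N\to\infty$ and $\kappa\to16\pi$.

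Suppose that $\inf\J<0$. The infimum is finite since $\Phi$ is bounded, and $\|G(w_j)\|$ is bounded along a minimising sequence $w_j$. Applying Lemma \ref{lem coercive} to the subsolutions $((w_j)_+,G(w_j)_+)$, we may assume that $w_j\geq0$, that $G(w_j)\geq0$, and that $w_j$ is bounded in $W^{2,2}$.

Since $\liminf\Phi(w_j)>0$, Lemma \ref{lem fibres}(2) allows us to translate in $x$ and pass to a subsequence such that $w_j\to w\neq0$ weakly in $W^{2,2}$ and almost everywhere. Then $w\geq0$ and $G(w)\geq0$, and $G(w)\neq0$ by Lemma \ref{lem coercive}.

Put $r_j=w_j-w$ and let $\tilde w\in W^{2,2}(\R^n)$. The function $f(\tilde w+r_j)-f(\tilde w)-f(r_j)$ is dominated by $2\Lambda|\tilde w|$, so it tends to zero in $L^2$. Also $G(r_j)\rightharpoonup0$. With Lemma \ref{lem fibres}(1), we obtain
\begin{equation}\label{eq split}
\J(\tilde w+r_j)=\|G(\tilde w)\|^2+\|G(r_j)\|^2-\kappa\int_QD\big(\min\{\max\{M\tilde w,Mr_j\},N\}\big)\d y+o(1).
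\end{equation}
We have $\J(\tilde w+r_j)\geq\J(w+r_j)-o(1)$, because $w_j$ is minimising. By \eqref{eq split}, this implies $\|G(\tilde w)\|\geq\|G(w)\|$ whenever $M\tilde w\geq Mw$. So Lemma \ref{lem rigidity} applies, and
\[
\J(w)\geq\Big(1-\frac\kappa{16\pi}\Big)\|G(w)\|^2>0.
\]
But \eqref{eq split} with $\tilde w=w$ gives $\J(w_j)\geq\J(w)+\J(r_j)-o(1)\geq\J(w)+\inf\J-o(1)$. This is a contradiction.
\end{proof}

We now return to general $\eps$ and write $\|g\|_\eps^2=(c_0\eps^3)^{-1}\int g^2$, so that $\|\eps v_\eps\one_A\|_\eps^2=\alpha_\eps(A)$. Apply Theorem \ref{thm sub} to $F(s)=W(1\pm s)$ and rescale. For subsolutions $(w,g)\in W^{1,2}(\R^n)\times L^2(\R^n)$ for $f_+$ and $f_-$ respectively, we get
\begin{equation}\label{eq scaled}
\|g\|_\eps^2\geq16\pi\int_{\R^k}\sigma([1,1+Mw])\d y,\qquad\|g\|_\eps^2\geq16\pi\int_{\R^k}\sigma([1-Mw,1])\d y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm willmore}]
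We may assume that $\W_\eps(u)<\infty$. Apply \eqref{eq scaled} to the two pairs \eqref{eq pairs} and add the results, noting that $\{u>1\}$ and $\{u<1\}$ are disjoint. Equality and optimality are verified in Examples \ref{ex radial} and \ref{ex tube}.
\end{proof}

\subsection{Convergence Away from the Interface}\label{sec local}

To use \eqref{eq scaled} locally, we must cut off $u_\eps$ at a small cost. For $n\geq4$ the cut cannot avoid all small pieces of interface, so we will close them off by spherical caps. The following lemma locates these pieces. For a fixed centre $z$, put
\[
e(r)=r^{1-n}\mu_\eps(B_r(z))+r^{-n}\int_{B_r(z)}|u_\eps-1|^2.
\]

\begin{lemma}\label{lem clearing}
For every $\tau>0$ there is $\theta=\theta(n,\tau)>0$ with the following property. Let $0<\eps\leq\rho$ and $u_\eps\in W^{2,2}(B_\rho(z))$, and suppose that $e(\rho)\leq\theta$ and
\begin{equation}\label{eq morrey}
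\alpha_\eps(B_r(z))\leq\theta\,r^{n-3}
\end{equation}
for all $r\in[\eps,\rho]$. Then $e(\eps)\leq\tau$. If \eqref{eq morrey} holds for all $r\in(0,\rho]$, then also $|u_\eps(z)-1|\leq\tau$.
\end{lemma}

\begin{proof}
We may assume that $\tau<\min\{\omega_{n-1},\omega_n\}$, where $\omega_m$ is the volume of the unit ball of $\R^m$. Suppose that the first claim fails for a sequence with $\theta_j\to0$. Let $r_j\in[\eps_j,\rho_j]$ be the largest radius with $e(r_j)\geq\tau$. Since $e(r)\leq(\rho_j/r)^n\theta_j$, we have $\rho_j/r_j\to\infty$. Rescaling the ball of radius $r_j$ to $B_1(0)$, we obtain functions $u_j$ with parameters $\tilde\eps_j=\eps_j/r_j\leq1$ such that
\[
e_j(1)=\tau,\qquad e_j(R)\leq\tau\quad\text{and}\quad\alpha_j(B_R)\leq\theta_jR^{n-3}\quad\text{for }1\leq R\leq\rho_j/r_j.
\]
Along a subsequence, $\tilde\eps_j\to\eps_0$ and $u_j\to\tilde u$ in $L^2_{loc}(\R^n)$. We show that $e_j(1)\to0$, which is a contradiction.

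\emph{Case 1: $\eps_0=0$.} By Theorem \ref{thm RS}, any limit $\tilde\mu$ of $\mu_j$ is the mass measure of a stationary integral varifold in $\R^n$. It satisfies $\tilde\mu(B_R)\leq\tau R^{n-1}$ for $R\geq1$. As $\tau<\omega_{n-1}$, the monotonicity formula \cite{Si} forces $\tilde\mu=0$. Then $\tilde u$ is the constant $1$ or $-1$, and the latter is excluded by $\tau<\omega_n$. Hence $e_j(1)\to0$.

\emph{Case 2: $\eps_0>0$.} Now $u_j$ is bounded in $W^{1,2}_{loc}\cap L^4_{loc}$. The limit solves $\eps_0^2\Delta\tilde u=W'(\tilde u)$ on $\R^n$ and satisfies $e(R)\leq\tau$ for all $R\geq1$. By \eqref{eq cacc}, the function $w=(|\tilde u|-1)_+$ satisfies $\int_{B_R}w^2\leq CR^{-2}\int_{B_{2R}}w^2$. These integrals grow at most polynomially, so iteration gives $|\tilde u|\leq1$.

For bounded entire solutions, the energy in $B_R$ divided by $R^{n-1}$ is non-decreasing in $R$ \cite{Mo}. The argument of Case 1, applied to $\tilde u(R\,\cdot)$ as $R\to\infty$, shows that $e(R)\to0$. Hence $\tilde u\equiv1$. Finally, test the equation for $u_j$ with $\chi^2(u_j-1)$, where $\chi$ is a cut-off function. Since $W'(s)(s-1)\geq W(s)-(s-1)^2$, this gives $\mu_j(B_1)\to0$. Again $e_j(1)\to0$.

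For the second claim, rescale to $\eps=1$ and $z=0$, and put $w=|u_\eps-1|$. Kato's inequality gives $-\Delta w\leq|v_\eps|+C$. By \eqref{eq morrey}, the mean of $|v_\eps|$ over $B_r$ is at most $C\theta^{1/2}r^{-3/2}$. The derivative of the spherical mean of $w$ is thus at least $-C(\theta^{1/2}r^{-1/2}+r)$. Integrating, we find for $r\leq1$ that
\[
|u_\eps(0)-1|\leq\frac1{|B_r|}\int_{B_r}w+C(\theta^{1/2}+r^2)\leq C\big(r^{-n/2}e(1)^{1/2}+\theta^{1/2}+r^2\big).
\]
We first choose $r$ small and then, using the first claim, $\theta$.
\end{proof}

\begin{theorem}\label{thm local}
Part (1) of the Main Theorem holds.
\end{theorem}

\begin{proof}
Choose an open set $U$ with $K\subset U\cc\Omega$, and $\chi\in C_c^\infty(U;[0,1])$ with $\chi=1$ near $K$. We put $K_y=K\cap P^{-1}(y)$ and agree that $[a,b]=\emptyset$ for $b<a$. Constants $C$ depend only on $n$, while constants $C_\chi$ may also depend on $\chi$ and the energy bound.

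\emph{Step 1: Values above $1$.} Let $(w,g)$ be the first pair in \eqref{eq pairs}. By convexity, $f_+(\chi w)\leq\chi f_+(w)$. So $\chi w$ is a subsolution on $\R^n$ with right-hand side
\[
\chi g+\eps^2\big(2|\nabla\chi||\nabla w|+|\Delta\chi|w\big).
\]
The second summand has $\|\cdot\|_\eps$-norm $o(1)$ by Lemma \ref{lem overshoot}. Now \eqref{eq scaled} gives
\begin{equation}\label{eq above}
16\pi\int_{P(K)}\sup_{K_y}\sigma([1,u_\eps])\d y\leq\alpha_\eps(U\cap\{u_\eps>1\})+o(1).
\end{equation}
If $I_0(K)=[-1,1]$, we add the same inequality for $-u_\eps$ and let $U\downarrow K$, which proves the claim. By symmetry, it remains to treat the case in which $\overline U\cap\Sigma=\emptyset$ and $u=1$ on $\overline U$. From now on, $(w,g)$ is the second pair in \eqref{eq pairs}.

\emph{Step 2: Covering.} The closure $A$ of $\{0<\chi<1\}$ is a compact subset of $U\setminus K$. Denote its open $t$-neighbourhood by $A_t$, choose $\ell>0$ such that $A_{2\ell}\cc U\setminus K$, and set $a_\eps=\alpha_\eps(A_{2\ell})$. Then $\limsup a_\eps\leq\alpha(U\setminus K)$.

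Let $\tau=\tau(n)$ be a small number to be fixed in Step 3, let $\theta$ be given by Lemma \ref{lem clearing}, and fix $\rho\in(0,\ell)$. For small $\eps$ we have $e(\rho)\leq\theta$ at all centres $z\in A_\ell$. Call such a centre \emph{good} if \eqref{eq morrey} holds for all $r\in[\eps,\rho]$, and \emph{bad} otherwise. Vitali's covering lemma provides finitely many balls $B_{R_i}(z_i)$ whose union contains $B_\eps(z)$ for every bad $z$, and such that
\begin{equation}\label{eq cover}
\eps\leq R_i\leq5\rho,\qquad\sum_iR_i^{n-3}\leq C\,a_\eps.
\end{equation}

If $z$ is good, then $|\{w>\frac14\}\cap B_\eps(z)|\leq16\tau\eps^n$ by Lemma \ref{lem clearing}. For small $\tau$, the function $(w-\frac14)_+$ thus vanishes on at least half of $B_\eps(z)$. The inequalities of H\"older and Sobolev--Poincar\'e give
\begin{equation}\label{eq good}
\big|\{w>\tfrac12\}\cap B_\eps(z)\big|\leq16\int_{B_\eps(z)}(w-\tfrac14)_+^2\leq C\tau^{2/n}\eps^2\int_{B_\eps(z)}|\nabla w|^2.
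\end{equation}

\emph{Step 3: Outside the balls.} Let $A'=A\setminus\bigcup_iB_{2R_i}(z_i)$. We claim that
\begin{equation}\label{eq outside}
\eps^{-3}\int_{A'}w^2\leq C\,a_\eps+o(1).
\end{equation}
Assume that $A'\neq\emptyset$. Let $\omega=\exp(-\dist(\cdot,A')/(4\eps))$, and let $\zeta\in C_c^\infty(A_\ell;[0,1])$ equal $1$ on $A_{\ell/2}$. We test the inequality for $w$ with $\zeta^2\omega^2w$ and use
\[
\eps|\nabla\omega|\leq\tfrac14\omega,\qquad sf_-(s)\geq\tfrac34s^2-C\one_{\{s>1/2\}}\quad(s\geq0).
\]
Outside $A_{\ell/2}$ we have $\omega\leq e^{-\ell/(8\eps)}$, so all terms supported there are exponentially small. By Young's inequality,
\[
\int_{A_{2\ell}}\omega^2\big(\tfrac34\eps^2|\nabla w|^2+\tfrac14w^2\big)\leq\int_{A_{2\ell}}g^2+C\int_{A_\ell\cap\{w>1/2\}}\omega^2+o(\eps^3).
\]
Cover $A_\ell$ by balls $B_\eps(z)$, $z\in A_\ell$, with bounded overlap. On each of them $\omega$ varies by a bounded factor. By \eqref{eq good}, the contribution of the good balls to the last integral is absorbed on the left if $\tau=\tau(n)$ is small. On $B_{R_i}(z_i)$ we have $\dist(\cdot,A')\geq R_i$, so the bad balls contribute at most
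\[
C\sum_iR_i^n\,e^{-R_i/(2\eps)}\leq C\eps^3\sum_iR_i^{n-3}\leq C\eps^3a_\eps.
\]
Since $\omega=1$ on $A'$, this proves \eqref{eq outside}.

\emph{Step 4: Capping off.} Define
\[
\phi_i(z)=1-q_{R_i/\eps}\Big(\frac{|z-z_i|-3R_i}\eps\Big),\qquad g_i=|-\eps^2\Delta\phi_i+f_-(\phi_i)|.
\]
Then $0\leq\phi_i\leq2$, with $\phi_i=2$ on $B_{2R_i}(z_i)$ and $\phi_i=0$ outside $B_{4R_i}(z_i)$. By \eqref{eq profile},
\[
\|g_i\|_\eps^2\leq CR_i^{n-3}\big(1+(R_i/\eps)^3e^{-2cR_i/\eps}\big)\leq CR_i^{n-3},\qquad\eps\int|\nabla\phi_i|^2\leq CR_i^{n-1}.
\]
Let $\phi=\max_i\phi_i$ and $g_\phi=\max_ig_i$, both being zero if there are no balls. Then $(\phi,g_\phi)$ is a subsolution, and \eqref{eq cover} gives $\|g_\phi\|_\eps^2\leq Ca_\eps$ and $\eps\int|\nabla\phi|^2\leq C\rho^2a_\eps$. Put
\[
\psi=(w-\phi)_+,\qquad\tilde w=\phi+\chi\psi=\chi\max\{w,\phi\}+(1-\chi)\phi.
\]
The function $\tilde w\in W^{1,2}(\R^n)$ has compact support, and $\tilde w\geq w$ near $K$. On $[0,\infty)$, $f_-$ is the sum of a convex function and a Lipschitz function. Therefore
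\[
f_-(\tilde w)\leq\chi f_-(\max\{w,\phi\})+(1-\chi)f_-(\phi)+C\psi\one_A.
\]
It follows that $\tilde w$ is a subsolution on $\R^n$ with right-hand side
\[
\tilde g=\chi g+g_\phi+\one_A\big(C\psi+C_\chi\eps^2(|\nabla\psi|+\psi)\big).
\]

We have $\psi\leq w$ on $A'$, and $\psi=(-1-u_\eps)_+$ on $A\setminus A'$. By \eqref{eq outside} and Lemma \ref{lem overshoot}, $\|\psi\one_A\|_\eps^2\leq Ca_\eps+o(1)$. Moreover,
\[
\|\eps^2\one_A\nabla\psi\|_\eps^2\leq C\mu_\eps(\overline U)+C\rho^2a_\eps,
\]
and $\mu_\eps(\overline U)\to0$. Now \eqref{eq scaled} yields
\[
16\pi\int_{P(K)}\sup_{K_y}\sigma([u_\eps,1])\d y\leq\Big(\alpha_\eps(U\cap\{u_\eps<1\})^{1/2}+Ca_\eps^{1/2}+C_\chi\rho\Big)^2+o(1).
\]
We add \eqref{eq above}, and let $\eps\to0$ and then $\rho\to0$. The left-hand side in part (1) of the Main Theorem is thus at most
\[
\big(\alpha(\overline U)^{1/2}+C\,\alpha(U\setminus K)^{1/2}\big)^2.
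\]
This tends to $\alpha(K)$ as $U\downarrow K$.
\end{proof}

\begin{corollary}\label{cor sets}
Parts (2) and (3) of the Main Theorem hold.
\end{corollary}

\begin{proof}
Let $\delta>0$. Up to a set of $\H^k$-measure less than $\delta$, the set $\Gamma$ is a finite disjoint union of compact sets $K_l$ with two properties: $I_0(z)$ is the same for all $z\in K_l$, and $K_l$ is a $\delta$-Lipschitz graph over a subset of a $k$-dimensional subspace. Projecting onto that subspace, the area formula and Theorem \ref{thm local} give
\[
\limsup_{\eps\to0}16\pi\int_{K_l}d_\eps\d\H^k\leq(1+\delta)^k\alpha(K_l).
\]
The remainder contributes at most $16\pi N\delta$. Summing over $l$ and letting $\delta\to0$ proves (2).

For (3), let $K\subset\Omega\setminus\Sigma$ be compact, and let $\tau>0$ and a small $\rho>0$ be given. We apply Lemma \ref{lem clearing} to $\pm u_\eps$. For small $\eps$, each point of $K\cap\{|u_\eps-u|>\tau\}$ is the centre of a ball of radius at most $\rho$ which violates \eqref{eq morrey}. By Vitali's lemma, this set is covered by balls of radii $r_i\leq5\rho$ with $\sum r_i^{n-3}\leq C(n,\tau)\alpha_\eps(\Omega)$.

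Now exhaust $\Omega\setminus\Sigma$ by compact sets $K_j$. As $\rho$ is arbitrary, we can choose $\eps_j\to0$ such that $K_j\cap\{|u_{\eps_j}-u|>1/j\}$ is covered by balls with $\sum_ir_i^{n-3+1/j}\leq2^{-j}$. The points lying in infinitely many of these sets form an $\H^s$-null set for every $s>n-3$. At all other points of $\Omega\setminus\Sigma$, $u_{\eps_j}$ converges to $u$.
\end{proof}

\subsection{Convergence of Graphs in Three Dimensions}\label{sec graphs}

Recall that a set is the Kuratowski limit of the graphs if each of its points is a limit of points on the graphs, and if it contains all cluster points of such sequences. Every sequence of graphs has a subsequence which converges in this sense.

\begin{theorem}\label{thm graphs}
Part (4) of the Main Theorem holds.
\end{theorem}

\begin{proof}
The functions $u_\eps$ are continuous, and unbounded intervals have infinite $\sigma$-measure. So Theorem \ref{thm local} implies the local bound. Pass to a subsequence whose graphs converge. The fibres $I(z)$ of the limit are non-empty and compact, and they are intervals by the intermediate value theorem. If $z\notin\Sigma$, then $u(z)\in I(z)$ because $u_\eps\to u$ in $L^2$.

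For $z\in\Sigma$ we must show that $I(z)\supset[-1,1]$. This is essentially \cite[Main Theorem (6)]{DW}; here is a short direct proof. Suppose that $\min I(z)>-1$. Then $-1<t\leq u_\eps\leq C$ on a ball $B$ around $z$, for some $t$ and all small $\eps$. The function
\[
\beta(s)=\frac{(s-1)(s+2)}{3(s+1)}
\]
is smooth on $[t,C]$ and satisfies $2W\beta'+W'\beta=2W$. Multiplying $v_\eps$ by $\chi\beta(u_\eps)$ with $\chi\in C_c^\infty(B)$, we find
\[
\int\chi\Big(\eps\beta'(u_\eps)|\nabla u_\eps|^2+\frac1\eps W'(u_\eps)\beta(u_\eps)\Big)=\int\beta(u_\eps)\big(\chi v_\eps-\eps\nabla\chi\cdot\nabla u_\eps\big)=O(\sqrt\eps).
\]
By the equipartition of energy in Theorem \ref{thm RS}, the left-hand side tends to $c_0\int\chi\d\mu$. Hence $\mu(B)=0$, which contradicts $z\in\Sigma$. In the same way, $\max I(z)\geq1$.

Now let $z\in\Omega$ be arbitrary. For small $r$, the set $K=\overline B_r(z)$ satisfies $I_0(K)=I_0(z)$. Both endpoints of $I(z)$ are limits of values of $u_\eps$ on $K$, so Theorem \ref{thm local} gives
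\[
16\pi\,\sigma\big(I(z)\setminus I_0(z)\big)\leq\alpha(\overline B_r(z)).
\]
Letting $r\to0$ bounds $\alpha(\{z\})$ from below. Since $|H_\mu|^2\mu\leq\alpha$ and $\mu$ has no atoms, \eqref{eq atoms} follows.
\end{proof}

\section{Applications}\label{sec appl}

\subsection{Counting Exceptional Points}

The following corollary gives optimal constants in the counting statements of \cite[Main Theorem]{DW}. None of them depends on the diffuse area.

\begin{corollary}\label{cor count}
Let $n=3$, assume (A1) and (A2), and let $z_\eps\to z\in\Omega$.
\begin{enumerate}
\item If $\limsup|u_\eps(z_\eps)|\geq1+\tau$ with $\tau>0$, then $\alpha(\{z\})\geq4\pi\tau^2(3+\tau)$.
\item If $z\notin\Sigma$ and $\limsup|u_\eps(z_\eps)-u(z)|\geq\tau$ with $0<\tau\leq2$, then $\alpha(\{z\})\geq4\pi\tau^2(3-\tau)$.
\item Let $|t|<1$. Every Kuratowski limit in $\Omega$ of a subsequence of the level sets $\{u_\eps=t\}$ is the union of $\Sigma$ and of points at which $\alpha(\{z\})\geq4\pi(1-|t|)^2(2+|t|)$.
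\end{enumerate}
In each case, the number of such points is at most $\alpha(\Omega)-\int|H_\mu|^2\d\mu$ divided by the stated mass.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm graphs} to suitable subsequences, and use
\[
\sigma([1,1+\tau])=\tfrac14\tau^2(3+\tau),\qquad\sigma([1-\tau,1])=\tfrac14\tau^2(3-\tau)\quad(\tau\leq2).
\]
The bound on the number of points holds because $|H_\mu|^2\mu\leq\alpha$ and $\mu$ has no atoms.
\end{proof}

\subsection{An Energy Threshold for Hausdorff Convergence}

By Corollary \ref{cor count}, each additional point in the limit of the zero level sets costs $8\pi$, which is half the energy of a sphere.

\begin{corollary}\label{cor 24}
Let $n=3$ and let $u_\eps\in-1+W^{2,2}_0(\Omega)$ be extended by $-1$. Assume that $\mu_\eps\to\mu\neq0$ as Radon measures on $\R^3$. If $\limsup\W_\eps(u_\eps)<24\pi$, then $\{u_\eps=0\}\to\spt(\mu)$ in Hausdorff distance. The conclusion can fail if $\W_\eps(u_\eps)\to24\pi$.
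\end{corollary}

\begin{proof}
We work in a ball containing $\overline\Omega$, where every subsequence has a further subsequence satisfying (A1) and (A2). The varifold $\mu$ is integral, non-zero and compactly supported, so $\int|H_\mu|^2\d\mu\geq16\pi$ by \cite[Appendix A]{KS}. Less than $8\pi$ remains for atoms, and Corollary \ref{cor count}(3) with $t=0$ applies. For the last claim, take in Example \ref{ex realise} a ball $E$ and a single point $z\notin\overline E$ with $I(z)=[-1,0]$.
\end{proof}

\begin{remark}
Let $n\geq3$ and suppose that $\alpha=|H_\mu|^2\mu$, as for a recovery sequence. Then $\alpha$ vanishes on sets of finite $\H^{n-3}$-measure. By part (2) of the Main Theorem, $u_\eps\to u$ in $\H^{n-3}$-measure on every $(n-3)$-rectifiable subset of $\Omega\setminus\Sigma$ of finite measure. For $n=4$, this is convergence in measure along every rectifiable curve which avoids the interface.
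\end{remark}

\section{Extremal Examples and Counterexamples}\label{sec examples}

\begin{example}[Radial extremals]\label{ex radial}
Let $n=3$. Take $p=q$ and $a\in\R$, or $p(t)=\coth(t/\sqrt2)$ and $a>0$. In both cases $p''=W'(p)$ and $|p'|=\sqrt{2W(p)}$. The function $b(x)=p(|x|+a)$ belongs to $1+W^{2,2}(\R^3)$, since its second derivatives are $O(1/|x|)$ at the origin. It satisfies $\Delta b-W'(b)=2p'(|x|+a)/|x|$. Hence
\[
\W_\eps(b(\cdot/\eps))=\W_1(b)=\frac{16\pi}{c_0}\int_a^\infty(p')^2=16\pi\,\sigma(b(\R^3)).
\]

We will need compactly supported versions. Let $s\in\R$ and $\delta>0$, and let $J_s$ be the closed interval between $s$ and $1$. Then there is $b\in1+W^{2,2}(\R^3)$ such that $b-1$ has compact support and
\begin{equation}\label{eq block}
b(0)=s,\qquad b(\R^3)=J_s,\qquad|\W_1(b)-16\pi\sigma(J_s)|<\delta.
\end{equation}
For $s>-1$, cut off the exponential tail of the function above. For $s=-1$, take $q_L(|x|-2L)$ with $L$ large. For $s<-1$, start from this last function, which equals $-1$ on $B_L$, and insert into $B_L$ the negative of a function constructed for the value $-s>1$.
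\end{example}

\begin{example}[Prescribed defects]\label{ex realise}
We prove part (5) of the Main Theorem. Let $d$ be the signed distance to $\partial E$, positive in $E$. The usual recovery sequence $u_\eps^0=q_{1/\sqrt\eps}(d/\eps)$ has limit measures $\mu=\H^2|_{\partial E}$ and $|H_\mu|^2\mu$. Its graphs converge to the set with fibres $I_0(z)$.

Each set $I(z)\setminus I_0(z)$ has at most two components, and there are countably many components altogether. We enumerate them. The $l$-th belongs to a point $z_l$, and runs from an endpoint $a_l\in\{-1,1\}$ of $I_0(z_l)$ to a value $s_l$. If there are infinitely many, summability implies $|s_l-a_l|\to0$.

Fix $m$. For $l\leq m$, choose $b_l$ as in \eqref{eq block} with $s=a_ls_l$ and $\delta=m^{-2}$. For small $\eps$ there are disjoint balls of radius $\sqrt\eps$, with centres $z_{l,\eps}\to z_l$, on which $u_\eps^0\equiv a_l$. On the $l$-th ball, replace $u^0_\eps$ by $a_lb_l((\cdot-z_{l,\eps})/\eps)$. This changes $S_\eps$ by $O(\eps^2)$ and adds $\W_1(b_l)\delta_{z_l}$ to the limiting Willmore measure. It adds precisely the $l$-th component to the limit of the graphs.

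As $m\to\infty$, the resulting measures converge to the right-hand side of \eqref{eq atoms}, and the resulting sets converge to $\bigcup_z\{z\}\times I(z)$. A diagonal sequence has all the required properties. In particular, the masses in Corollary \ref{cor count} cannot be increased.
\end{example}

\begin{example}[Thin tubes]\label{ex tube}
Let $n\geq4$. After a translation, $\Gamma=\{0\}\times Y\subset\Omega$ for some closed ball $Y\subset\R^k$. Take $b$ as in \eqref{eq block} with $s\neq1$. Let $\zeta_\eps$ be a cut-off function which equals $1$ on $Y$, vanishes outside the $\eps$-neighbourhood of $Y$, and satisfies $\eps|\nabla\zeta_\eps|+\eps^2|D^2\zeta_\eps|\leq C$. Set
\[
u_\eps(x,y)=1+\zeta_\eps(y)\big(b(x/\eps)-1\big).
\]
The region $y\notin Y$ contributes $O(\eps)$ to $\W_\eps$. Thus $\mu=0$, $u=1$ and $\alpha=\W_1(b)\,\H^k|_\Gamma$, while $u_\eps\equiv s$ and $d_\eps\equiv\sigma(J_s)$ on $\Gamma$. As $\delta$ in \eqref{eq block} is arbitrary, the constant $16\pi$ is optimal in Theorem \ref{thm willmore} and in parts (1) and (2) of the Main Theorem. No subsequence converges to $u$ at any point of $\Gamma$, so the dimension in part (3) is optimal too. The functions $b(\cdot/\eps)$ show the same for $n=3$. This proves part (6).
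\end{example}

\begin{example}[Failure of essentially uniform convergence]\label{ex dust}
Let $n\geq4$ and take $b\in1+C_c^\infty(\R^n)$ with $b(0)=0$. Inserting $b((\cdot-z)/\eps)$ into the phase $1$ costs $O(\eps^{n-3})$ in Willmore energy and $O(\eps^{n-1})$ in area. Given any non-empty compact set $K\subset\Omega$, we can insert such bumps at finite subsets of $K$ which become dense so slowly that the bumps are disjoint and the total cost tends to zero. Then $\mu=\alpha=0$, but $\{u_\eps=0\}\to K$ in Hausdorff distance. The restriction to $n=3$ in part (4) of the Main Theorem and in Corollary \ref{cor count} is therefore necessary.
\end{example}

\begin{thebibliography}{DMR}

\bibitem[AC]{AC} L.~Ambrosio and X.~Cabr\'e, \emph{Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. \textbf{13} (2000), 725--739.

\bibitem[BN]{BN} H.~Berestycki and L.~Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

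\bibitem[BL]{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem[DLW]{DLW} P.~W.~Dondl, A.~Lemenant and S.~Wojtowytsch, \emph{Phase field models for thin elastic structures with topological constraint}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 693--736.

\bibitem[DMR]{DMR} P.~W.~Dondl, L.~Mugnai and M.~R\"oger, \emph{A phase field model for the optimization of the Willmore energy in the class of connected surfaces}, arXiv:1305.5054.

\bibitem[DW1]{DW} P.~W.~Dondl and S.~Wojtowytsch, \emph{Uniform regularity and convergence of phase-fields for Willmore's energy}, arXiv:1512.08641.

\bibitem[DW2]{DWb} P.~W.~Dondl and S.~Wojtowytsch, \emph{On the boundary regularity of phase-fields for Willmore's energy}, arXiv:1706.02160.

\bibitem[FI]{FI} M.~Freguglia and M.~Inversi, \emph{Diffuse approximation of the Willmore energy via the Allen--Cahn first variation}, preprint (2026), arXiv:2612.31321.

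\bibitem[HI]{HI} G.~Huisken and T.~Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem[IZ]{IZ} A.~A.~Ilyin and S.~V.~Zelik, \emph{Green's function asymptotics and sharp point-wise interpolation inequalities}, arXiv:1303.0957.

\bibitem[KS]{KS} E.~Kuwert and R.~Sch\"atzle, \emph{Removability of point singularities of Willmore surfaces}, Ann. of Math. \textbf{160} (2004), 315--357.

\bibitem[LM]{LM} T.~Lamm and J.~Metzger, \emph{Minimizers of the Willmore functional with a small area constraint}, arXiv:1201.1887.

\bibitem[Li]{Li} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem[Mo]{Mo} L.~Modica, \emph{Monotonicity of the energy for entire solutions of semilinear elliptic equations}, in: Partial Differential Equations and the Calculus of Variations, Vol.~II, Birkh\"auser, 1989, 843--850.

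\bibitem[NT]{NT} Y.~Nagase and Y.~Tonegawa, \emph{A singular perturbation problem with integral curvature bound}, Hiroshima Math. J. \textbf{37} (2007), 455--489.

\bibitem[RS]{RS} M.~R\"oger and R.~Sch\"atzle, \emph{On a modified conjecture of De Giorgi}, Math. Z. \textbf{254} (2006), 675--714.

\bibitem[Si]{Si} L.~Simon, \emph{Lectures on Geometric Measure Theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, Canberra, 1983.

\end{thebibliography}

\end{document}
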